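\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\cL}{\mathscr L}
\newcommand{\cU}{\mathscr U}
\newcommand{\ahat}{\widehat{\mathsf a}}
\newcommand{\Ld}{{\textstyle\bigwedge^{\!\bullet}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
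\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ind}{\mathrm{ind}}

\title{Limits of elliptic stable envelopes by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the factorization theorem of Ya.~Kononov and
A.~Smirnov for the limit of elliptic stable envelopes to a wall. The proof
starts from the axioms and rests on one inequality for the order in $q$,
obtained from a maximum principle. It uses neither abelianization nor the
orthogonality of stable envelopes, and it does not assume the limit theorem
for generic slopes.

The same argument produces the K-theoretic stable envelopes of the fixed
subvarieties $\sX^G$. This identifies the K\"ahler factor of the limit in
terms of the $3d$ mirror.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Stable envelopes of a symplectic resolution $\sX$ exist in cohomology
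\cite{MO}, in K-theory \cite{pcmi} and in elliptic cohomology \cite{AO}. One
descends from the last level to the middle one by sending the modulus $q$ to
$0$. M.~Aganagic and A.~Okounkov showed that if the K\"ahler variables are
shifted by a generic slope $s$, the matrix $\tilde T$ of elliptic envelopes
tends to the matrix $A^{[s],\sX}$ of K-theoretic ones
\cite[Section~3.8]{AO}.

The thesis of Ya.~Kononov \cite{K}, based on joint work with A.~Smirnov
\cite{KS1,KS2}, treats an arbitrary slope. Its factorization theorem
\cite[Theorem~2.4.2]{K} says that for a regular slope $s'$ near $s$
\[
\lim_{q\to0}\tilde T(a,zq^s)=Z\cdot A^{[s'],\sX},\qquad
Z=\cL_s\,Z'(z,\hbar)\,\cL_s^{-1}.
\]
A second theorem \cite[Theorem~1.10.1]{K} obtains the stable envelopes of
fixed subvarieties $\sX^G$ from shifts of the equivariant variables. Together
they express $Z'$ through the mirror variety \cite[Theorem~2.5.1]{K}.

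The proofs in these works have several layers. The limits exist because the
envelopes are balanced sums of products of theta-functions. For quiver
varieties this comes from abelianization, and in general it is part of
\cite[Conjecture~1]{KS1}. Degree bounds for the limits are carried over from
the generic case. The matrix $Z$ is then written as a pairing with the
envelopes of the opposite chamber, slope and polarization, and the
localization sum for this pairing is estimated term by term. The theorem on
$\sX^G$ has a separate proof.

We derive all three theorems from the inequality
\[
\ord\,\tilde T_{pr}(aq^w,zq^s)\ \ge\ \chi_p(w,s)-\chi_r(w,s),
\]
where $\chi_p$ records the weights of line bundles at $p$. The difference of
the two sides is periodic in $w$, so it has a minimum. At the minimum, the
support axiom forces the leading coefficient to be a monomial, and then the
quasiperiods exclude a negative value. Once the inequality is known, the
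factorization reduces to the fact that a bounded Laurent polynomial is
constant. Apart from the definitions, we use only the local description of
equivariant elliptic cohomology and the cell decomposition of attracting sets.

Two ingredients have precedents. Passing to a highest fixed point and playing
divisibility against degree is the standard proof of uniqueness of stable
envelopes, see \cite[Section~9.2]{pcmi} and \cite[Section~3.5]{AO}. We apply
it to leading terms in $q$. The idea of treating all equivariant shifts
together is present in the work of A.~Okounkov \cite{O}, who develops
compactified and nodal K-theory and proves that the degeneration of the
elliptic curve respects stable envelopes. We do not use that theory.

The rest of this section fixes the notation. In Section~\ref{sec:limits} we
prove the inequality, the factorization theorem and the theorem on $\sX^G$. In
Section~\ref{sec:mirror} we identify $Z'$; this last deduction is the one made
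in \cite{K}. Section~\ref{sec:example} contains an example.

\subsection{Set-up}

Let $\sX$ be an equivariant symplectic resolution with torus
$\sT=\sA\times\C^\times_\hbar$, finite fixed locus $\sX^\sA$ and polarization
$P$, so that $T\sX=P+\hbar^{-1}P^\vee$. Choose linearized line bundles $\cL_i$
forming a basis of $\Pic(\sX)$. We write $a$ for coordinates on $\sA$ and $z$
for coordinates on $\sK=\Pic(\sX)\otimes\C^\times$. A fixed point $p$ gives a
bilinear form $\chi_p$ on $\Lie_\R\sA\times\Lie_\R\sK$ with
$\chi_p(w,\cL_i)=\langle\cL_i|_p,w\rangle$. Put
\[
\chi_{pr}=\chi_p-\chi_r,\qquad \cL_s=\diag\bigl(a^{\chi_p(-,s)}\bigr).
\]
Thus $\cL_s$ is multiplication by the fractional line bundle $s$. Including
its $\hbar$-weights would only change the entries of $Z'$ by powers of
$\hbar$.

Fix a generic $\sigma\in\Lie_\R\sA$. Let $\Attr(p)$ be the set of $x\in\sX$
with $q^\sigma x\to p$ as $q\to0$, and let $\Attr^f(p)$ be the full attracting
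set. We write $r\le p$ if $r\in\Attr^f(p)$. A matrix $M$ is
\emph{unitriangular} if $M_{pp}=1$ and $M_{pr}=0$ unless $r\le p$. Points
$r<p$ are joined by a chain of orbit closures, on which an ample bundle has
positive degree. Hence, as in \cite[Section~2.3]{O},
\begin{equation}\label{pos}
\chi_{pr}(\sigma,\eps)>0\qquad\text{for $r<p$ and $\eps$ ample.}
\end{equation}

Let $N_p^-$ be the repelling part of $T_p\sX$, and let $\ind_p$ and $P_{p,0}$
be the attracting and the $\sA$-fixed parts of $P_p$. Then
\begin{equation}\label{index}
N_p^--P_p=\hbar^{-1}\ind_p^\vee-\ind_p-P_{p,0}.
\end{equation}
For a virtual representation $V$, the symbols $\Ld V^\vee$, $\ahat(V)$ and
$\vartheta(V)$ denote the products, over its weights $x$, of $1-x^{-1}$, of
$x^{1/2}-x^{-1/2}$ and of
\begin{equation}\label{theta}
\vartheta(x)=\prod_{i\ge1}(1-q^i)^{-1}\sum_{n\in\Z}(-1)^n x^{n+1/2}q^{n(n+1)/2}.
\end{equation}

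The parameter $q$ tends to $0$ along the positive reals. If
$q^{-\mu}f\to\ell\ne0$ for generic values of the other variables, we call
$q^\mu\ell$ the \emph{leading term} of $f$ and write $\ord f=\mu$; also
$\ord0=+\infty$. A \emph{Laurent polynomial} means one in $a$, with
coefficients depending on $z$ and $\hbar$. We adjoin $\hbar^{1/2}$ throughout.

\subsection{K-theoretic stable envelopes}

For $w\in\Lie_\R\sA$ let $G=\langle e^{2\pi iw}\rangle\subset\sA$. A weight
$x$ is $G$-invariant exactly when $\langle x,w\rangle\in\Z$. The subvariety
$\sX^G$ has the same fixed points as $\sX$ and has polarization $P^G$. For
$w=0$ it is $\sX$ itself. Put
\[
e_r=(\det P_r^G)^{-1/2}\,\ahat(N_r^{-,G}).
\]
By \eqref{index}, this is $\Ld(N_r^{-,G})^\vee$ times a monomial in $a$ and
$\hbar^{1/2}$.

By a \emph{triangular basis} for $\sX^G$ we mean classes
$\beta_p\in K_\sT(\sX^G)$ supported on $\Attr^f(p)$ with $\beta_p|_p=e_p$.
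Its matrix $B_{pr}=\beta_p|_r/e_r$ is unitriangular. Such bases always exist:
rescale the structure sheaves of the closures of $\Attr(p)\cap\sX^G$ by
monomials.

The K-theoretic stable envelope of $\sX^G$ with slope $s\in\Lie_\R\sK$ is a
triangular basis whose Newton polytopes satisfy the window condition
\begin{equation}\label{window}
\deg_\sA\beta_p|_r\subset\deg_\sA e_r+\chi_{pr}(-,s).
\end{equation}
It is defined for regular slopes, that is, off the walls \cite{pcmi,O}. These
include all $s$ for which no $\chi_{pr}(-,s)$ with $r<p$ is an integral
weight. We denote its matrix by $A^{[s],\sX^G}$.

\begin{remark}
The sign of the slope in \eqref{window} is that of \cite{KS2}, and matches the
substitution $z\mapsto zq^s$. In \cite{pcmi} and in the introduction of
\cite{K} the sign is opposite. We keep $P_{r,0}$ in the determinant defining
$e_r$, so that the limit at a generic slope carries no extra powers of
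$\hbar$.
\end{remark}

Call a matrix $M$ of rational functions of $a$ \emph{$s$-bounded} if
\[
\ord M_{pr}(aq^u)\ge\chi_{pr}(u,s)\qquad\text{for all $p,r$ and all $u\in\Lie_\R\sA$.}
\]
This says that $\cL_s^{-1}M\cL_s$ is bounded at every infinity of $\sA$. Both
sides are positively homogeneous in $u$, so it suffices to test small $u$.

\begin{lemma}\label{bounded}
\begin{enumerate}
\item[(a)] The unitriangular $s$-bounded matrices form a group.
\item[(b)] If a Laurent polynomial $f$ satisfies
$\ord f(aq^u)\ge\langle\lambda,u\rangle$ for all small $u$, then
$f=c\,a^\lambda$ with $c$ independent of $a$. In particular, $f=0$ if
$\lambda$ is not integral.
\item[(c)] If $s'$ is regular and close enough to $s$, or equal to it, then
$A^{[s'],\sX^G}$ is $s$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\chi_{pl}+\chi_{lr}=\chi_{pr}$ and
$M^{-1}=\sum_k(1-M)^k$ is a finite sum. For a Laurent polynomial,
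$\ord f(aq^u)$ is the minimum of $\langle m,u\rangle$ over its exponents $m$.
Testing $u$ and $-u$ gives (b). For $s'$ near $s$, every lattice point of
$\deg_\sA e_r+\chi_{pr}(-,s')$ lies in the closed polytope
$\deg_\sA e_r+\chi_{pr}(-,s)$. So \eqref{window} holds with $s$, and comparing
minima gives (c).
\end{proof}

\subsection{Equivariant elliptic cohomology}\label{sec:ell}

Let $E=\C^\times/q^\Z$ be the Tate curve. We use the following local
description, which goes back to I.~Grojnowski; see \cite[Section~2.2.3]{AO}.
For $\tau\in\sT$, let $\sT_\tau$ be the intersection of the kernels of all
characters $x$ with $x(\tau)\in q^\Z$. Over a neighborhood of $\tau$, the
scheme $\Ell_\sT(\sX)$ is identified with $\Spec H_\sT(\sX^{\sT_\tau})$ over a
neighborhood of $0\in\Lie\sT$, functorially in $\sX$.

Let $\Theta(P)$ be the Thom bundle of $P$, and let $\cU$ be the Poincar\'e
bundle. At a fixed point $r$ they have the quasiperiods of $\vartheta(P_r)$
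and of
$\prod_i\vartheta(\cL_i|_rz_i)/\bigl(\vartheta(\cL_i|_r)\vartheta(z_i)\bigr)$.
The elliptic stable envelope $\Stab(p)$ of \cite{AO,O} is a section of
$\Theta(P)\otimes\cU$, twisted by a line bundle pulled back from the base. It
has poles only in $z$ and $\hbar$, it is supported on $\Attr^f(p)$, and
$\Stab(p)|_p=\vartheta(N_p^-)$. The matrix
\[
\tilde T_{pr}(a,z)=\frac{\Stab(p)|_r}{\vartheta(N_r^-)}
\]
is therefore unitriangular. By \eqref{index}, it is single-valued in $a$ and
$z$, and for integral cocharacters $u,v$
\begin{equation}\label{quasi}
\tilde T_{pr}(aq^u,z)=\hbar^\bigstar z^{\chi_{pr}(u,-)}\,\tilde T_{pr}(a,z),\qquad
\tilde T_{pr}(a,zq^v)=\hbar^\bigstar a^{\chi_{pr}(-,v)}\,\tilde T_{pr}(a,z).
\end{equation}
The exponents $\bigstar$ will not matter.

\section{Limits of elliptic stable envelopes}\label{sec:limits}

\subsection{Theta-functions and leading terms}

As in \cite{K}, we write sections over the Tate curve as rational expressions
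in theta-functions of monomials, with coefficients meromorphic at $q=0$. This
is no restriction: $\vartheta(x^2)/\vartheta(x)^4$ and
$\vartheta(x^3)/\vartheta(x)^9$ have coprime degrees $3$ and $8$, so they
generate the function field of $E$. We assume nothing about the shape of these
expressions.

\begin{lemma}\label{leading}
Let $f\ne0$ be such an expression. Then $f(aq^w,zq^s)$ has a leading term
$q^\mu\ell(a,z)$, with $\ell$ rational in the square roots of the variables,
and the convergence is locally uniform off a hypersurface. For all small
$(u,v)$, the functions
\[
f(aq^{w+u},zq^{s+v})\qquad\text{and}\qquad q^\mu\ell(aq^u,zq^v)
\]
have the same leading term. In particular, $\mu$ is continuous in $(w,s)$.
\end{lemma}

\begin{proof}
The claims pass to quotients, so let $f$ be a polynomial in theta-functions,
and expand it by \eqref{theta}. After the shift, a term $a^mz^dq^k$ has order
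$k+\langle m,w\rangle+\langle d,s\rangle$. The exponents of $q$ in
\eqref{theta} grow quadratically. So, uniformly for bounded $(w,s)$, only
finitely many terms have order below a given number. The terms of least order
add up to $q^\mu\ell$, and after a small further shift the terms of least
order are among these.
\end{proof}

We shift both groups of variables at once and study the matrix
\[
F^{w,s}_{pr}=q^{-\chi_{pr}(w,s)}\,\tilde T_{pr}(aq^w,zq^s).
\]

\subsection{$G$-fixed subvarieties}

Fix $w$, and hence $G$. Define
\[
g_r=\frac{\vartheta(P_r)|_{a\to aq^w}}{\Ld(P_r^G)^\vee},
\]
where the ratio is taken weight by weight, and by continuity for a trivial
weight. Then
\begin{equation}\label{diagonal}
\lim_{q\to0}\frac{\vartheta(N_r^-)|_{a\to aq^w}}{g_r}=h_r\,e_r,\qquad
h_r=(-\hbar^{-1/2})^{\rk\ind_r-\rk\ind_r^G}\;\hbar^{-\lfloor\ind_r\cdot w\rfloor},
\end{equation}
where $\lfloor\ind_r\cdot w\rfloor$ is the sum of
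$\lfloor\langle x,w\rangle\rfloor$ over the weights of $\ind_r$, with
multiplicities. Indeed, by \eqref{index} a weight $x$ of $\ind_r$ with
$\lambda=\langle x,w\rangle$ contributes
$-\vartheta(\hbar xq^\lambda)/\vartheta(xq^\lambda)$ to
$\vartheta(N_r^-)/\vartheta(P_r)$. By \eqref{theta} this tends to
$-\hbar^{-\lfloor\lambda\rfloor-1/2}$ if $\lambda\notin\Z$, and to
$\hbar^{-\lambda}\,\ahat(\hbar^{-1}x^{-1})/\ahat(x)$ if $\lambda\in\Z$. Put
\[
H=\diag(h_r),\qquad D=\diag\bigl(z^{\chi_r(w,-)}h_r\bigr).
\]
For $w=0$ both are the identity matrix.

The next lemma is the form in which we use the support axiom.

\begin{lemma}\label{local}
Fix $w$, $s$, a fixed point $p$ and $\mu\in\R$. Suppose that
$\ell_r=\lim_{q\to0}q^{-\mu}F^{w,s}_{pr}$ is finite for every $r$. If $B$ is
the matrix of any triangular basis for $\sX^G$, then the row $\ell DB^{-1}$
consists of Laurent polynomials.
\end{lemma}

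\begin{proof}
Let $t=(a,\hbar)$ lie in a fixed compact set, let $z$ and $\hbar$ be generic,
and put $\tau=tq^w$. Only finitely many characters $x$ are relevant: the
weights at the fixed points and those cutting out the stabilizers of points of
$\sX$. For these, once $q$ is small,
\[
x(\tau)\in q^\Z\iff\langle x,w\rangle\in\Z\ \text{ and }\ x(t)=1.
\]
Hence $\sX^{\sT_\tau}$ is the variety $Y=(\sX^G)^t$. For the same reason, the
numerator and the denominator of $g_r$ vanish on the same Chern roots of $P$,
so the $g_r$ are the components of a trivialization of $\Theta(P)$ near
$\tau$. The bundle $\cU$ is flat, with multiplier $z_i^{-1}$ under
$\cL_i\mapsto q\cL_i$, and $\chi_r(w,\cL_i)$ is constant modulo $\Z$ on each
component of $Y$. So $\cU$ has a trivialization with components
$z^{-\chi_r(w,-)}$. By Section~\ref{sec:ell}, the Taylor series at $t$ of
\[
\gamma_r=z^{\chi_r(w,-)}\,g_r^{-1}\cdot\Stab(p)|_r(aq^w,z)
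\]
are thus the restrictions of a class $\gamma$ in the completion of $H_\sT(Y)$,
supported on the union of the attracting cells of $Y$.

The classes with this support form a free module, with a basis given by the
closures of the cells. This basis is triangular, and its diagonal entries are
the Euler classes of $N_r^-\cap T_rY$. The Chern characters of the
$\beta_r|_Y$, expanded at $t$, lie in the same module. They are triangular and
have the same diagonal entries up to units, so they form a basis as well. The
coordinates of $\gamma$ in this basis form the row $(\gamma_r/e_r)_r\,B^{-1}$.
Therefore this row has no pole at $t$.

Now let $q$ run through a sequence tending to $0$, with $z$ and $\hbar$ very
general. Replace $z$ by $zq^s$ and multiply the row by
$q^{-\mu-\chi_p(w,s)}$. It is holomorphic on any given compact subset of $\sA$
for small $q$. By \eqref{diagonal} and Lemma~\ref{leading}, it converges to
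$\ell DB^{-1}$ locally uniformly off a hypersurface. Cauchy's formula on small
discs transverse to the hypersurface shows that the limit has no poles. The
limit is rational in $a$, so it consists of Laurent polynomials.
\end{proof}

\subsection{The maximum principle}

\begin{proposition}\label{max}
For all $w$ and $s$, the limit $L^{w,s}=\lim_{q\to0}F^{w,s}$ exists and is
$s$-bounded.
\end{proposition}

\begin{proof}
Fix $p$ and $s$. For each $r$ with $\tilde T_{pr}\ne0$, put
$\nu_r(w)=\ord F^{w,s}_{pr}$. By \eqref{quasi},
\begin{equation}\label{periodic}
F^{w+u,s}_{pr}=\hbar^\bigstar z^{\chi_{pr}(u,-)}F^{w,s}_{pr}
\qquad\text{for integral $u$.}
\end{equation}
So the continuous functions $\nu_r$ are periodic, and
$\mu=\min_{r,w}\nu_r(w)$ is attained. Let $r$ be maximal among the fixed
points where it is attained, and consider the nonempty closed set
$W=\{w:\nu_r(w)=\mu\}$.

Take $w\in W$ and apply Lemma~\ref{local}. We have $\ell_l=0$ for $l>r$, so
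the $r$-th entry of $\ell DB^{-1}$ is $\ell_rD_{rr}$. Thus $\ell_r$ is a
nonzero Laurent polynomial. By Lemma~\ref{leading}, for small $u$ the function
$F^{w+u,s}_{pr}$ has the same leading term as
\begin{equation}\label{nearby}
q^{\mu-\chi_{pr}(u,s)}\,\ell_r(aq^u).
\end{equation}
Its order is at least $\mu$, so Lemma~\ref{bounded}(b) gives
$\ell_r=c\,a^{\chi_{pr}(-,s)}$. But then \eqref{nearby} equals $q^\mu\ell_r$
for every $u$. Hence $W$ is open, and $\ell_r$ is locally constant on it.

It follows that $W=\Lie_\R\sA$ and that $\ell_r$ does not depend on $w$. By
\eqref{periodic} this forces $\chi_{pr}=0$, and then $r=p$ by \eqref{pos}.
Since $F^{w,s}_{pp}=1$, we get $\mu=0$. So all the limits exist.

Finally, for any nonzero entry of $L^{w,s}$ and small $u$,
Lemma~\ref{leading} gives
\[
\ord L^{w,s}_{pr}(aq^u)-\chi_{pr}(u,s)=\nu_r(w+u)\ge0.\qedhere
\]
\end{proof}

\subsection{K-theoretic limits}

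\begin{theorem}[Factorization]\label{main}
Let $s$ be any slope, and let $s'$ be a regular slope close enough to $s$.
Then the limit below exists, and
\[
\lim_{q\to0}\tilde T(a,zq^s)=Z\cdot A^{[s'],\sX},\qquad
Z=\cL_s\,Z'(z,\hbar)\,\cL_s^{-1}.
\]
Here $Z'$ is unitriangular and independent of $a$, and $Z'_{pr}=0$ unless
$\chi_{pr}(-,s)$ is integral. More generally, for every $w$,
\[
L^{w,s}=Z\cdot D\,A^{[s'],\sX^G}D^{-1}
\]
with a matrix $Z$ of the same form.
\end{theorem}

\begin{proof}
Put $A=A^{[s'],\sX^G}$ and $Z=L^{w,s}DA^{-1}D^{-1}$. By Lemma~\ref{local} with
$\mu=0$ and $B=A$, the entries of $Z$ are Laurent polynomials. By
Proposition~\ref{max} and Lemma~\ref{bounded}(a),(c), the matrix $Z$ is
unitriangular and $s$-bounded. Lemma~\ref{bounded}(b) now gives
$Z_{pr}=Z'_{pr}\,a^{\chi_{pr}(-,s)}$. The first statement is the case $w=0$.
\end{proof}

If no $\chi_{pr}(-,s)$ with $r<p$ is integral, then $Z=1$. For $w=0$ this
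recovers the limit theorem of \cite{AO} in the case of isolated fixed points.

\subsection{Equivariant limits}

Let $v\in\Lie_\R\sK$ satisfy $\chi_{pr}(-,v)\ne0$ for all $r<p$. This holds
for a generic direction in any infinitesimal K\"ahler chamber. By \eqref{pos},
it also holds for every ample or anti-ample $v$. We write
$\lim_{z\to0_v}f(z)=\lim_{q\to0}f(zq^v)$.

\begin{theorem}\label{fixed}
For every $w$ and all small $\delta>0$,
\[
\lim_{z\to0_v}\Bigl(z^{-\chi_{pr}(w,-)}\lim_{q\to0}\tilde T_{pr}(aq^w,z)\Bigr)
=\bigl(H\,A^{[\delta v],\sX^G}H^{-1}\bigr)_{pr}.
\]
\end{theorem}

\begin{proof}
The inner limit is $L^{w,0}_{pr}$. By Lemma~\ref{leading}, the left-hand side
equals $z^{-\chi_{pr}(w,-)}L^{w,\delta v}_{pr}$; if $L^{w,0}_{pr}=0$, both
vanish by continuity of the order. For $r<p$ the weight
$\chi_{pr}(-,\delta v)$ is small and nonzero, hence not integral. So
Theorem~\ref{main} applies with $s=s'=\delta v$ and gives $Z=1$.
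\end{proof}

Multiplying by \eqref{diagonal} turns the right-hand side into $h_p$ times the
restriction to $r$ of the stable envelope of $p$ in $\sX^G$. This is the
statement of \cite[Theorem~1.10.1]{K}, with the same constant $h_p$.

\section{$3d$ mirror symmetry}\label{sec:mirror}

\subsection{Data of $3d$ mirror symmetry}

Assume that $\sX$ has a mirror $\sX^!$ in the sense of
\cite[Section~2.2]{K}. The data identify $\sA$ with $\sK^!$, $\sK$ with
$\sA^!$, and $\C^\times_\hbar$ with $\C^\times_{\hbar^!}$. They carry $\sigma$
to the ample stability parameter $\theta^!$, and include an order-reversing
bijection $p\mapsto p^!$ of fixed points. The classes
$\vartheta(N^-_{p^!})\Stab^\sX(p)$ and $\vartheta(N^-_r)\Stab^{\sX^!}(r^!)$
are required to be restrictions of one class on $\sX\times\sX^!$. Evaluating
that class at $(r,p^!)$ gives
\begin{equation}\label{mirror}
\tilde T^\sX_{pr}=\tilde T^{\sX^!}_{r^!p^!}.
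\end{equation}

\subsection{Identification of the matrix $Z'$}

A slope $s$ of $\sX$ is an element of $\Lie_\R\sA^!$. Let $Y_s\subset\sX^!$ be
the fixed locus of $e^{2\pi is}$, and let $H^!$ be the matrix $H$ for $\sX^!$
and $w=s$. Let $A^!_\pm$ be the matrices of the K-theoretic stable envelopes
of $Y_s$ with the small ample and anti-ample slopes $\pm\delta\theta^!$.

\begin{theorem}\label{explicit}
Let $\eps$ be a small ample slope of $\sX$, and let $Z'_\pm$ be the matrix
$Z'$ of Theorem~\ref{main} for $w=0$ and $s'=s\pm\eps$. Then
\[
(Z'_\pm)_{pr}=\bigl(H^!A^!_\pm(H^!)^{-1}\bigr)_{r^!p^!}.
\]
\end{theorem}

The transposition of the indices, left implicit in \cite[Theorem~2.5.1]{K},
comes from \eqref{mirror}.

\begin{proof}
By Theorem~\ref{main},
\[
\cL_s^{-1}L^{0,s}\cL_s=Z'_\pm\cdot\cL_s^{-1}A^{[s\pm\eps],\sX}\cL_s.
\]
Substitute $a\mapsto aq^{\pm\sigma}$. Since $A^{[s\pm\eps],\sX}$ is
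$(s\pm\eps)$-bounded, an entry of the last factor with $r<p$ has order at
least $\chi_{pr}(\sigma,\eps)>0$. So this factor tends to $1$, and
\[
(Z'_\pm)_{pr}=\lim_{a\to0_{\pm\sigma}}
\Bigl(a^{-\chi_{pr}(-,s)}\lim_{q\to0}\tilde T^\sX_{pr}(a,zq^s)\Bigr).
\]
If $\tilde T^\sX_{pr}\ne0$, comparing the quasiperiods \eqref{quasi} of the
two sides of \eqref{mirror} gives $\chi_{pr}(-,s)=\chi_{r^!p^!}(s,-)$. Thus
the right-hand side is the limit computed in Theorem~\ref{fixed} for $\sX^!$,
with $w=s$ and $v=\pm\theta^!$.
\end{proof}

\subsection{Wall-crossing operators}

Equating the two factorizations of $L^{0,s}$ expresses the wall R-matrix of
$\sX$ through $Y_s$:
\[
A^{[s-\eps],\sX}\bigl(A^{[s+\eps],\sX}\bigr)^{-1}
=\cL_s(H^!)^{-1}\,\bigl(A^!_+(A^!_-)^{-1}\bigr)^{t}\,H^!\cL_s^{-1}.
\]
This is the relation that \cite{K,KS2} apply to the Hilbert scheme of points
in $\C^2$.

\section{Explicit example}\label{sec:example}

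For $\sX=T^*\mathbb P^1$, put $x=a_1/a_2$ and $y=z\hbar$. The formulas in
\cite[Section~4.2]{K} give
\[
\tilde T_{12}=\frac{\vartheta(\hbar)\vartheta(xy)}{\vartheta(x)\vartheta(y)},
\]
and $\chi_{12}(w,s)=-ws$ for the shifts $x\mapsto xq^w$, $y\mapsto yq^s$. On
the square $0\le w,s\le1$, the series \eqref{theta} yields
\[
\ord F^{w,s}_{12}=\min\bigl(ws,\,(1-w)(1-s)\bigr)\ge0,
\]
in agreement with Proposition~\ref{max}. At $w=s=0$ we have
\[
L^{0,0}_{12}=\ahat(\hbar)\,\frac{xy-1}{(x-1)(y-1)}
=\ahat(\hbar)\,\frac{y}{y-1}+\ahat(\hbar)\,\frac1{x-1}.
\]
The two summands are $Z_{12}$ and $A^{[s'],\sX}_{12}$ for a small $s'>0$.

\end{document}
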